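\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Pii}{\boldsymbol{\Pi}^1_2}
\newcommand{\Del}{\boldsymbol{\Delta}^1_2}
\newcommand{\Bayes}{\succeq_{\mathrm{Bayes}}}
\newcommand{\Test}{\succeq_{\mathrm{test}}}
\newcommand{\key}{\mathrm{key}}
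\newcommand{\err}{\mathrm{err}}

\title{Universality of the Blackwell Order and\\ Comparison of Statistical Experiments\\ Beyond Discrete Parameter Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Blackwell order} ranks statistical experiments by whether one can be simulated from another. For discrete parameter spaces, the Blackwell--Sherman--Stein Theorem characterizes it through distributions of posteriors. We show that no theorem of this kind exists for any uncountable standard Borel parameter space, by determining the exact complexity of the order: it is a \emph{complete $\Sig$ preorder}. Every $\Sig$ preorder is realized by a Borel family of experiments that have the same distribution of posteriors for every prior. The comparison problem remains $\Sig$-complete for weakly continuous experiments parametrized by $[0,1]$, even among pairs that admit arbitrarily accurate continuous garblings. In the positive direction, we prove a prior-free criterion for sufficiency in weakly continuous models. It needs no dominating measure, and it holds for a Polish parameter space exactly when that space is $\sigma$-compact.
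\end{abstract}

\tableofcontents

\section{Introduction}

A statistical experiment assigns a distribution of outcomes to each hypothesis. One experiment is more informative than another if the outcomes of the second can be simulated from those of the first by a Markov kernel, called a garbling. This definition makes informativeness easy to certify, since it is enough to exhibit the garbling. The Blackwell--Sherman--Stein (BSS) Theorem supplies a certificate for the opposite conclusion. If there are finitely many hypotheses and no garbling exists, then the failure is visible in the distributions of Bayesian posteriors, known as standard measures.

Most statistical models have uncountably many hypotheses, and it has long been of interest how much of this duality survives for them. The following is known.
\begin{itemize}
\item The finite theory is due to Blackwell, Sherman and Stein~\cite{Bla51,Bla53}. Le Cam's randomization criterion~\cite{LeCam,Tor} covers arbitrary parameter sets, but replaces Markov kernels by transitions between $L$-spaces. These can be represented by kernels when the first experiment is dominated.
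\item Without domination, Blackwell and Ramamoorthi~\cite{BR}, building on~\cite{Bla80}, found a statistic that is sufficient for every prior but not sufficient. Related examples and positive results on perfect estimators are due to Mauldin, Preiss and von Weizs\"acker~\cite{MPW}.
\item Finitely additive measures restore duality in some special problems, such as the existence of perfect estimators~\cite{Weis} or of nontrivial tests~\cite{LRR}.
\item Fritz, Gonda, Perrone and Rischel~\cite{FGPR} proved a BSS Theorem in Markov categories. It applies to all standard Borel parameter spaces if the garbling may depend on the prior. They showed that this dependence cannot be removed from their statement, and noted the lack of a genuine generalization beyond discrete parameter spaces.
\end{itemize}
These counterexamples refute particular criteria. They leave open whether a better one exists, perhaps involving other invariants of experiments or a list of forbidden configurations. We show that it does not, in a precise sense and for a reason that applies to all such candidates at once.

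\paragraph*{Outline and results.}

The existence of a garbling is a statement of the form ``there is a real such that, for all reals, a Borel condition holds''. Relations of this form are called $\Sig$. The BSS Theorem rewrites it in the opposite form, ``for all \dots\ there is \dots'', which is called $\Pii$. In Section~\ref{sec:prelim}, we make this precise and call any such rewriting a \emph{dual criterion}. In Section~\ref{sec:bit}, we construct an experiment whose outcome conceals one bit. Section~\ref{sec:universal} uses it to prove our main result, Theorem~\ref{thm:main}, which includes the following.

\begin{theorem*}
Let $\Theta$ and $X$ be uncountable standard Borel spaces, and let $R$ be a $\Sig$ preorder on a standard Borel space $Z$. Then there is a Borel family $(f^z)_{z\in Z}$ of experiments $\Theta\to X$ such that:
\begin{enumerate}
\item $f^z$ is more informative than $f^w$ if and only if $z\mathrel{R}w$.
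\item For every prior, all the $f^z$ have the same standard measure.
\end{enumerate}
\end{theorem*}

Thus the Blackwell order is as complicated as its definition permits, already within one class of the prior-dependent theory of~\cite{FGPR}. It follows that a standard Borel parameter space admits dual criteria if and only if it is countable. Moreover, there is an experiment strictly more informative than another such that every Borel measure of information gives the two the same value. The theorem also holds for approximate versions of the order.

One may hope that continuity and compactness exclude this behavior. In Section~\ref{sec:continuous}, we show that they do not (Theorem~\ref{thm:continuous}).

\begin{theorem*}
Consider pairs of weakly continuous experiments $f\colon[0,1]\to[0,1]$ and $g\colon[0,1]\to\{0,1\}$. The set of pairs for which $f$ is more informative than $g$ is $\Sig$-complete. Hardness already holds among pairs for which $g$ is a uniform limit of continuous garblings of $f$.
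\end{theorem*}

The last clause shows that Bayes risks cannot characterize the order even if finitely additive priors are allowed. Continuity does help when the two experiments come with a continuous joint implementation. In that case we obtain a prior-free theorem without domination (Theorem~\ref{thm:positive}).

\begin{theorem*}
Let $\Theta$ be $\sigma$-compact and metrizable, and let $h\colon\Theta\to X\times Y$ be a weakly continuous experiment with Polish $X$ and $Y$. Then the first coordinate is sufficient for $h$ if and only if $h$ and its first marginal have the same standard measure for every prior.
\end{theorem*}

Our methods have several precursors. The concealed bit is a limit in probability, as in~\cite{Bla80,BR}. The strategy of excluding dichotomy theorems by $\Sig$-completeness is that of Todor\v{c}evi\'c and Vidny\'anszky~\cite{TV}, who applied it to Borel colorings of the shift graph; see also Adams and Kechris~\cite{AK}. From~\cite{TV} we also take the contrast between the Galvin--Prikry Theorem and non-dominating sets, and the idea of diagonalizing against codes of solutions. Those works reduce \emph{sets} to a property. Here we reduce \emph{preorders}, which requires the witnesses for all pairs to be compatible with composition.

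\paragraph*{Outlook.}

All our garblings are morphisms of $\BorelStoch$, and this matters. Under the continuum hypothesis, a medial limit~\cite{Meyer} recovers our concealed bit by a universally measurable map. The complexity bounds also say nothing about criteria that quantify over arbitrary sets of reals.

Two questions about continuous experiments on compact parameter spaces remain open. We do not know whether their Blackwell order is complete as a preorder. Nor do we know whether equality of all standard measures implies Blackwell equivalence when no continuous joint implementation is given.

\section{Statistical Experiments and Dual Criteria}\label{sec:prelim}

\subsection{Informativeness of Experiments}

We work in $\BorelStoch$, whose objects are standard Borel spaces and whose morphisms are Markov kernels. We write $PX$ for the space of probability measures on $X$. An \emph{experiment} is a kernel $f\colon\Theta\to X$, and $f_\theta\in PX$ is its value at $\theta$. A \emph{test} is a Borel map $\varphi\colon X\to[0,1]$, and $f_\theta(\varphi)$ is its expectation. A kernel between metrizable spaces is \emph{continuous} if $\theta\mapsto f_\theta$ is weakly continuous.

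\begin{definition}
Let $f\colon\Theta\to X$ and $g\colon\Theta\to Y$ be experiments. We write
\begin{itemize}
\item $f\succeq g$ if $g=cf$ for some kernel $c\colon X\to Y$. This is the \emph{Blackwell order}, and its symmetric part is \emph{Blackwell equivalence}.
\item $f\Bayes g$ if there are kernels $c_m\colon X\to Y$, depending measurably on $m\in P\Theta$, such that for every $m$ we have $g_\theta=c_mf_\theta$ for $m$-almost all $\theta$.
\item $f\Test g$ if for every test $\varphi$ on $Y$ and every $\varepsilon>0$, some test $\psi$ on $X$ satisfies $\sup_\theta|f_\theta(\psi)-g_\theta(\varphi)|\le\varepsilon$.
\end{itemize}
\end{definition}

The first relation implies the other two. Given a prior $m\in P\Theta$, the \emph{standard measure} $\hat f_m\in PP\Theta$ is the law of the posterior when $\theta$ is drawn from $m$ and the outcome from $f_\theta$. A \emph{dilation} is a kernel $P\Theta\to P\Theta$ that preserves barycenters almost surely.

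\begin{theorem}[{\cite[Theorem~5.13 and Corollary~5.15]{FGPR}}]\label{thm:bss}
For a prior $m$, there is a kernel $c$ with $g_\theta=cf_\theta$ for $m$-almost all $\theta$ if and only if a dilation takes $\hat g_m$ to $\hat f_m$. In particular, for countable $\Theta$, we have $f\succeq g$ if and only if such a dilation exists for every $m$.
\end{theorem}

\subsection{Borel Families and Their Complexity}

Let $\C=2^\N$ be the Cantor space. A subset of a standard Borel space is $\Sig$ if it is the projection along $\C$ of a coanalytic set. It is $\Pii$ if its complement is $\Sig$, and $\Del$ if it is both. A $\Sig$ set is \emph{$\Sig$-complete} if every $\Sig$ subset of $\C$ is a preimage of it under a Borel map.

By a tree we mean a nonempty subset of $\N^{<\N}$ closed under initial segments. It is \emph{well-founded} if it has no infinite branch. We use the following standard facts, all from~\cite{Kechris}.
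\begin{enumerate}[label=(D\arabic*)]
\item\label{D:tree} For coanalytic $Q\subseteq\C^n$, there is a continuous map $y\mapsto S_y$ to the space of trees such that $y\in Q$ if and only if $S_y$ is well-founded (\S27.A, \S32.B).
\item\label{D:univ} For Polish $W$, there is a coanalytic $U\subseteq\C\times W$ whose sections $U_e$ include all coanalytic subsets of $W$ (\S26.A, \S32.A).
\item\label{D:code} For Polish $W$, there are a coanalytic set $K\subseteq\C$ of \emph{codes}, an analytic set $G^-\subseteq\C\times W$ and a coanalytic set $G^+\subseteq\C\times W$ with the following property. For $q\in K$, the sections $G^-_q$ and $G^+_q$ are the same set $G_q$, and the $G_q$ are exactly the Borel subsets of $W$ (Theorem~35.5).
\item\label{D:meas} For coanalytic $Q\subseteq W'\times W$, the set of $(y,\nu,s)\in W'\times PW\times\mathbb{R}$ with $\nu(Q_y)\ge s$ is coanalytic (Theorem~29.26).
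\item\label{D:GP} (Galvin--Prikry) For every Borel map from the infinite subsets of $\N$ to $\{0,1\}$, there is an infinite $M$ such that the map is constant on the infinite subsets of $M$ (Theorem~19.11).
\item\label{D:sep} There are disjoint $\Sig$ subsets of $\C$ that no $\Del$ set separates (\S38). In particular, not every $\Sig$ set is $\Pii$.
\end{enumerate}

\begin{definition}
A \emph{Borel family} of experiments $\Theta\to X$, indexed by a standard Borel space $Z$, is a kernel $Z\times\Theta\to X$. We write $f^z$ for its members. It \emph{admits a dual criterion} if there are standard Borel spaces $U,V$ and a Borel set $\Gamma$ such that
\[
f^z\succeq f^w\quad\Longleftrightarrow\quad\forall u\in U\ \exists v\in V\colon\ (z,w,u,v)\in\Gamma .
\]
\end{definition}

This says precisely that the order on the family is $\Pii$. The definition is generous, since $\Gamma$ may depend on the family. One can think of $u$ as a prior, a decision problem or a possible obstruction, and of $v$ as a response to it.

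\begin{example}\label{ex:countable}
For countable $\Theta$, every Borel family admits a dual criterion by Theorem~\ref{thm:bss}. Here $u=m$ is a prior and $v$ is a martingale coupling of $\hat f^w_m$ and $\hat f^z_m$. The standard measures are Borel in $(z,w,m)$ because $\BorelStoch$ has conditionals~\cite[Example~2.4]{FGPR}. The martingale property amounts to countably many integral identities, so it is Borel too.
\end{example}

\begin{lemma}\label{lem:upper}
For Borel families $f^z\colon\Theta\to X$ and $g^w\colon\Theta\to Y$, the set of pairs $(z,w)$ with $f^z\succeq g^w$ is $\Sig$.
\end{lemma}
\begin{proof}
We may assume $Y=\C$, by embedding $Y$ as a Borel subset. Let $\lambda$ be Lebesgue measure on $[0,1]$. Every kernel $X\to\C$ is the law under $\lambda$ of $\gamma(x,\cdot)$ for a Borel map $\gamma\colon X\times[0,1]\to\C$. Such a map is a Borel subset of $X\times[0,1]\times\N$, and hence equals $\gamma_q$ for a code $q$ as in~\ref{D:code}. It is a garbling from $f^z$ to $g^w$ if and only if
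\[
(f^z_\theta\otimes\lambda)\{\gamma_q\text{ extends }s\}\ \ge\ g^w_\theta\{y\text{ extends }s\}
\]
for all $\theta$ and all finite binary strings $s$, since both sides sum to one over strings of a fixed length. The event on the left is jointly coanalytic: use $G^+$ for the ones of $s$ and the complement of $G^-$ for its zeros. By~\ref{D:meas}, the whole condition is coanalytic in $(z,w,q)$.
\end{proof}

\section{Experiments with a Hidden Bit}\label{sec:bit}

\subsection{Construction and Basic Properties}

We identify $\C$ with the power set of $\N$ and write $\Omega\subseteq\C$ for the Polish space of infinite sets. We enumerate a set $x$ as $x_0<x_1<\cdots$, and let $\sigma x=x\setminus\{x_0\}$. For $r\in\N^\N$ and $x\in\Omega$, the relation $r\le x$ is meant pointwise, and
\[
r\preccurlyeq x\quad:\Longleftrightarrow\quad r\le\sigma^kx\text{ for some }k .
\]
On $\Omega$, this is a preorder. We write $\approx$ for the associated equivalence relation.

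Put $L_n=2^{n+3}$, $s_0=1$ and $s_{n+1}=s_n+L_n+1$. Let $J_0,J_1,\dots$ be independent, with $J_n$ uniform on $\{s_n,\dots,s_n+L_n-1\}$.

\begin{definition}
For $M\in\C$ and $b\in\{0,1\}$, let $\mu_{M,b}\in P\C$ be the law of the random set $x$ consisting of $M_{J_n}$ and $M_{J_n+1}$ for all $n$, together with $M_0$ if $b=1$. When $M$ is finite, entries that do not exist are omitted. We call the possible values of $x$ the \emph{samples} of $(M,b)$.
\end{definition}

The kernel $\mu$ is continuous, because for fixed $(J_n)$ the set $x\cap[0,k]$ depends only on $b$ and $M\cap[0,k]$. For infinite $M$, a sample consists of pairs of neighbors in $M$,
\[
x_{2n+b}=M_{J_n},\qquad x_{2n+b+1}=M_{J_n+1}.
\]
An observer who does not know $M$ cannot see which consecutive elements of $x$ are paired, and this is what conceals $b$. Let $M^b$ be the sample with $J_n=s_n$ for all $n$. Every sample $x$ satisfies
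\begin{equation}\label{eq:sandwich}
M^b\le x\le\sigma^2M^b,\qquad\text{and hence}\qquad x\approx M^b .
\end{equation}

We now show that $b$ cannot be recovered in general, but can be recovered with the help of either a prior or a sequence that is not bounded by $x$.

\begin{lemma}\label{lem:locked}
For every Borel $d\colon\Omega\to\{0,1\}$, there are $M\in\Omega$ and $b$ such that $d(x)\ne b$ for all samples $x$ of $(M,b)$.
\end{lemma}
\begin{proof}
By~\ref{D:GP}, $d$ is constant on the infinite subsets of some $M$. Let $b$ be the other value.
\end{proof}

Write $\xi_k(x)\in\{0,1\}$ for the parity of $|x\cap[0,k]|$.

\begin{lemma}\label{lem:bayes}
\begin{enumerate}[label=(\alph*)]
\item If $|M|>s_i$ and $k\ge M_{s_i}$, then $\mu_{M,b}(\xi_k\ne b)\le1/L_i$.
\item There are maps $d_m\colon\C\to\{0,1\}$, jointly Borel in $x$ and $m\in P(\C\times\{0,1\})$, such that $\mu_{M,b}(d_m=b)=1$ for $m$-almost all $(M,b)$ with $M$ infinite. For finite $x$, the value $d_m(x)$ is the parity of $|x|$.
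\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $j$ be the largest index with $M_j\le k$, and let $n\ge i$ satisfy $s_n\le j<s_{n+1}$. Then $\xi_k(x)=b$ unless $k$ splits a pair, which happens only if $J_n=j$.

(b) By (a) and dominated convergence, there is a least $k_n(m)\ge n$ with
\[
\int_{\Omega\times\{0,1\}}\mu_{M,b}\bigl(\xi_{k_n(m)}\ne b\bigr)\,dm\le2^{-n}.
\]
It is Borel in $m$. By the Borel--Cantelli Lemma, $d_m=\limsup_n\xi_{k_n(m)}$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:key}
There is a Borel map $\key\colon\N^\N\times\Omega\to\{0,1\}$ such that, whenever $M\in\Omega$ and $r\not\preccurlyeq M^b$, we have $\key(r,x)=b$ for $\mu_{M,b}$-almost all $x$.
\end{lemma}
\begin{proof}
Replacing $r_n$ by $n+r_0+\dots+r_n$ preserves the hypothesis, so we may regard $r$ as an infinite set. Call $j\ge1$ \emph{marked} if $r$ meets $[x_j,x_{j+1})$ but misses $[x_{j-1},x_j)$. Define $\key(r,x)$ to be $1$ if infinitely many even numbers are marked, and $0$ otherwise.

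Suppose that only finitely many $j$ are marked. Since $r$ is infinite, it then meets $[x_j,x_{j+1})$ for all $j$ from some $j_0$ on. This gives $r_n<x_{n+j_0+1}$ for all $n$, so that $r\preccurlyeq x$. By~\eqref{eq:sandwich} and the hypothesis, every sample therefore has infinitely many marked indices.

Now let $j=2n+b$ with $n\ge1$, so that $x_{j-1}<M_{s_n}\le x_j$. If $j$ is marked, then the least element of $r\cap[M_{s_n},\infty)$ lies in $[M_{J_n},M_{J_n+1})$. That element is not random, and the $L_n$ possible intervals are disjoint. Hence $j$ is marked with probability at most $1/L_n$. By the Borel--Cantelli Lemma, almost surely only finitely many marked indices are congruent to $b$ modulo $2$. The claim follows.
\end{proof}

\subsection{Revealing the Bit on a Borel Set}

Let $T$ be a standard Borel space of \emph{tags}, which will be visible to the observer. Consider the spaces
\[
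\Theta_T=T\times\Omega\times\{0,1\},\qquad X_T=T\times\Omega\times\{0,1,*\}.
\]

\begin{definition}
A Borel set $B\subseteq T\times\Omega$ is \emph{saturated} if $(t,x)\in B$ and $x\approx x'$ imply $(t,x')\in B$. A parameter $(t,M,b)\in\Theta_T$ \emph{lies over} $B$ if $(t,M^b)\in B$. We call $B$ \emph{decodable} if some Borel map $d\colon T\times\Omega\to\{0,1\}$ satisfies
\[
d(t,x)=b\quad\text{for $\mu_{M,b}$-almost all }x
\]
whenever $(t,M,b)$ lies over $B$.
\end{definition}

By~\eqref{eq:sandwich}, a saturated set contains either all or none of the pairs $(t,x)$ arising from a given parameter. For saturated $B$, define an experiment $f^B\colon\Theta_T\to X_T$ as follows. At $(t,M,b)$, draw $x$ from $\mu_{M,b}$. Output $(t,x,b)$ if $(t,x)\in B$, and $(t,x,*)$ otherwise.

\begin{proposition}\label{prop:reveal}
For saturated $B$ and $B'$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
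\item $B'\setminus B$ is decodable.
\item $f^{B'}=cf^B$ for a deterministic $c$.
\item $f^B\succeq f^{B'}$.
\item $f^B\Test f^{B'}$.
\end{enumerate}
Moreover, we always have $f^B\Bayes f^{B'}$, and the standard measures of $f^B$ do not depend on $B$.
\end{proposition}
\begin{proof}
Given a decoder $d$ for $B'\setminus B$, define $c$ by keeping $(t,x)$ and changing the last coordinate. Keep it on $B\cap B'$, replace it by $d(t,x)$ on $B'\setminus B$, and replace it by $*$ outside $B'$. This proves (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is immediate.

Assume (iv), and let $\varphi$ indicate that the last coordinate is $1$. Choose tests $\psi_n$ for $\varepsilon=2^{-n}$. If $\theta=(t,M,b)$ lies over $B'\setminus B$, then $f^{B'}_\theta(\varphi)=b$, so that
\[
\int|\psi_n(t,x,*)-b|\,\mu_{M,b}(dx)\le2^{-n}.
\]
Hence $\psi_n(t,x,*)\to b$ almost surely. The indicator of $\limsup_n\psi_n(t,x,*)>1/2$ is a decoder, which proves (i).

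Finally, given a prior, let $m$ be its marginal on $(M,b)$. Using $d_m$ from Lemma~\ref{lem:bayes} in place of $d$ shows $f^B\Bayes f^{B'}$. It also shows that the outcome of $f^B$ is almost surely a function of $(t,x)$. The posterior is therefore the posterior given $(t,x)$, regardless of $B$.
\end{proof}

\section{Universality of the Blackwell Order}\label{sec:universal}

\subsection{Preorders as Decoding Problems}

Proposition~\ref{prop:reveal} identifies the Blackwell order on the $f^B$ with inclusion modulo decodable sets. We now realize an arbitrary $\Sig$ preorder in this way.

The idea is to approximate the preorder by Borel preorders $R_{t,x}$, which only use witnesses bounded by $x$. A witness that $R_{t,x}$ overlooks is then a key in the sense of Lemma~\ref{lem:key}. To control the witnesses, each tag $t$ carries a code for a proposed decoder. A fixed point argument arranges that, if this decoder is correct, then $R_{t,x}$ makes no false assertions.

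\begin{proposition}\label{prop:core}
Let $R$ be a $\Sig$ preorder on $\C$, and let $T=\C^3$. There is a Borel set $B\subseteq\C\times T\times\Omega$ with saturated sections $B_z$ such that
\[
z\mathrel{R}w\quad\Longleftrightarrow\quad B_w\setminus B_z\text{ is decodable}.
\]
\end{proposition}
\begin{proof}
We write tags as $t=(z_t,w_t,q_t)$ and proceed in four steps.

\medskip\noindent\emph{Step 1: Borel approximations.}
By~\ref{D:tree}, there is a continuous family of trees $V_{z,w,p}$, indexed by $\C^3$, such that $z\mathrel{R}w$ if and only if $V_{z,w,p}$ is well-founded for some $p$. By~\ref{D:univ}, there is a coanalytic $U\subseteq\C\times\C\times T$ that is universal for coanalytic subsets of $\C\times T$. Choose a continuous family of trees $S_{e,t}$ with
\begin{equation}\label{eq:S}
S_{e,t}\text{ is well-founded}\quad\Longleftrightarrow\quad(e,e,t)\in U .
\end{equation}

Fix an enumeration of $\N^{<\N}$, so that each $r\in\N^\N$ defines a map $\N^{<\N}\to\N^{<\N}$. We say that $r$ \emph{embeds} a tree $V$ in a tree $S$ if this map sends $V$ into $S$ and preserves proper extension on $V$. This is a closed condition on $(r,V,S)$. If it holds and $S$ is well-founded, then so is $V$.

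Let $E$ consist of those $(e,t,x,z,w)\in\C\times T\times\Omega\times\C\times\C$ for which there are
\[
l\le x_0,\qquad z=z^0,z^1,\dots,z^l=w,\qquad p^1,\dots,p^l\in\C,\qquad r^1,\dots,r^l\le x
\]
such that each $r^i$ embeds $V_{z^{i-1},z^i,p^i}$ in $S_{e,t}$. The case $l=0$ is allowed. The set $E$ is upward closed in $x$ with respect to $\le$. It is also closed. Indeed, along a convergent sequence in $E$, the lengths $l$ and each coordinate of the $r^i$ are bounded, so all the witnesses converge along a subsequence. Define
\[
z\mathrel{R_{e,t,x}}w\quad:\Longleftrightarrow\quad(e,t,\sigma^kx,z,w)\in E\text{ for some }k .
\]
This relation is jointly Borel and depends on $x$ only through its $\approx$-class. It is a preorder, since two chains can be concatenated after increasing $k$. Transitivity of $R$ gives
\begin{equation}\label{eq:sound}
S_{e,t}\text{ is well-founded}\quad\Longrightarrow\quad R_{e,t,x}\subseteq R\ \text{ for all }x .
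\end{equation}

\medskip\noindent\emph{Step 2: The fixed point.}
Let $D_e$ be the saturated set of all $(t,x)$ for which $z_t\mathrel{R_{e,t,x}}w_t$ fails. Take codes for Borel subsets of $T\times\Omega$ as in~\ref{D:code}. Call $(e,t)$ \emph{good} if $q_t\in K$ and
\[
\mu_{M,b}\{x:(t,x)\in G_{q_t}\}=b\qquad\text{for all $(M,b)$ with }(t,M^b)\in D_e .
\]
In words, $q_t$ codes a decoder that is correct on the part of $D_e$ with tag $t$. Goodness is coanalytic by~\ref{D:meas}, applied to $G^+$ when $b=1$ and to the complement of $G^-$ when $b=0$. So the set of good pairs is $U_{e_0}$ for some $e_0$. We fix $e=e_0$ and drop it from the notation. Then~\eqref{eq:S} becomes
\begin{equation}\label{eq:fix}
S_t\text{ is well-founded}\quad\Longleftrightarrow\quad t\text{ is good}.
\end{equation}
Now set
\[
B_z=\{(t,x)\in D:\ z\mathrel{R_{t,x}}w_t\},\qquad
D^{z,w}=\{(t,x)\in D:\ z_t=z,\ w_t=w\}.
\]
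These sets are saturated and jointly Borel. By reflexivity of $R_{t,x}$ and the definition of $D$, we have $D^{z,w}\subseteq B_w\setminus B_z$. It therefore suffices to prove
\begin{equation}\label{eq:cycle}
z\mathrel{R}w\ \Longrightarrow\ B_w\setminus B_z\text{ is decodable},\qquad
D^{z,w}\text{ is decodable}\ \Longrightarrow\ z\mathrel{R}w .
\end{equation}

\medskip\noindent\emph{Step 3: From a witness to a decoder.}
Suppose that $V=V_{z,w,p}$ is well-founded. Let $\rho$ be its rank function, which takes countable ordinal values and strictly decreases under proper extension. For a tree $S$ and a countable ordinal $\alpha$, define $S^\alpha\subseteq S$ recursively: a node of $S$ is in $S^\alpha$ if it has a proper extension in $S^\beta$ for every $\beta<\alpha$. By induction, the condition $s\in S^\alpha$ is Borel in $S$, and nodes on an infinite branch lie in every $S^\alpha$. Partition $T$ into the Borel sets
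\[
T_1=\bigl\{t:\varnothing\in S_t^{\rho(\varnothing)}\bigr\},\qquad T_0=T\setminus T_1 .
\]

For $t\in T_0$, the tree $S_t$ is well-founded, so $t$ is good by~\eqref{eq:fix}. In particular $q_t\in K$. The set
\[
\{(t,x):\ t\in T_0,\ (t,x)\in G_{q_t}\}
\]
is thus both analytic and coanalytic, and hence Borel by Souslin's Theorem. Its indicator decodes $D\cap(T_0\times\Omega)$.

For $t\in T_1$, we embed $V$ in $S_t$ recursively, keeping the image of each node $v$ in $S_t^{\rho(v)}$. Send the root to the root. Send a child $v'$ of $v$ to the first proper extension of the image of $v$ that lies in $S_t^{\rho(v')}$. Sending all nodes outside $V$ to the root, we obtain an embedding $r(t)\in\N^\N$ that is Borel in $t$.

If $(t,x)\in B_w\setminus B_z$, then $z\mathrel{R_{t,x}}w$ fails, by transitivity of $R_{t,x}$. For $t\in T_1$ this forces $r(t)\not\preccurlyeq x$, since otherwise $p$ and $r(t)$ would form a chain of length one. By Lemma~\ref{lem:key}, the map $(t,x)\mapsto\key(r(t),x)$ decodes $(B_w\setminus B_z)\cap(T_1\times\Omega)$. Combining the two decoders proves the first implication of~\eqref{eq:cycle}.

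\medskip\noindent\emph{Step 4: From a decoder to a witness.}
Let $d$ decode $D^{z,w}$, and let $q\in K$ be a code for $d^{-1}(1)$. The tag $t=(z,w,q)$ is then good, so $S_t$ is well-founded by~\eqref{eq:fix}. By Lemma~\ref{lem:locked}, the map $d(t,\cdot)$ is wrong on all samples of some $(M,b)$. Consequently $(t,M,b)$ does not lie over $D^{z,w}$, which means that $z\mathrel{R_{t,M^b}}w$. Now~\eqref{eq:sound} gives $z\mathrel{R}w$.
\end{proof}

For Section~\ref{sec:continuous}, we record a by-product with more topological information.

\begin{corollary}\label{cor:closed}
For every $\Sig$ set $A\subseteq\C$, there is a closed set $F\subseteq\C\times\C\times\Omega$, upward closed in the last coordinate with respect to $\le$, such that $a\in A$ if and only if the saturated set
\[
D_a=\{(q,x)\in\C\times\Omega:\ (a,q,\sigma^kx)\notin F\text{ for all }k\}
\]
is decodable.
\end{corollary}
\begin{proof}
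Write $1a$ for the sequence $a$ preceded by $1$, and $\mathbf{0}$ for the zero sequence. Let $R$ consist of the diagonal and the pairs $(1a,\mathbf 0)$ with $a\in A$. In the notation of the previous proof, let $F$ consist of the $(a,q,x)$ with $(e_0,(1a,\mathbf0,q),x,1a,\mathbf0)\in E$. Then $D_a$ is a copy of $D^{1a,\mathbf0}$. The claim follows from~\eqref{eq:cycle} and $D^{z,w}\subseteq B_w\setminus B_z$.
\end{proof}

\subsection{The Universality Theorem}

\begin{theorem}\label{thm:main}
Let $\Theta$ and $X$ be uncountable standard Borel spaces, and let $R$ be a $\Sig$ preorder on a standard Borel space $Z$. There is a Borel family $(f^z)_{z\in Z}$ of experiments $\Theta\to X$ for which the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $z\mathrel{R}w$.
\item $f^w=cf^z$ for a deterministic $c$.
\item $f^z\succeq f^w$.
\item $f^z\Test f^w$.
\end{enumerate}
Moreover, $f^z\Bayes f^w$ and $\hat f^z_m=\hat f^w_m$ hold for all $z,w\in Z$ and all priors $m$.
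\end{theorem}
\begin{proof}
Embed $Z$ in $\C$ as a Borel set and extend $R$ by the diagonal. With $B$ from Proposition~\ref{prop:core}, put $f^z=f^{B_z}$. This is a Borel family, and Proposition~\ref{prop:reveal} gives all the claims. Finally, $\Theta_T$ and $X_T$ are Borel isomorphic to $\Theta$ and $X$.
\end{proof}

Together with Lemma~\ref{lem:upper}, this says that the Blackwell order is a complete $\Sig$ preorder. Taking $R$ symmetric shows that Blackwell equivalence is a complete $\Sig$ equivalence relation. In particular, it cannot be classified by any analytic equivalence relation, such as isomorphism of countable structures or of separable Banach spaces.

The same lower bound holds for every relation between (ii) and (iv). One example is the existence, for each $\varepsilon>0$, of a kernel $c$ with $\sup_\theta\|cf_\theta-g_\theta\|\le\varepsilon$.

\begin{corollary}
For a standard Borel space $\Theta$, the following are equivalent:
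\begin{enumerate}[label=(\roman*)]
\item Every Borel family of experiments on $\Theta$ admits a dual criterion.
\item $\Theta$ is countable.
\end{enumerate}
\end{corollary}
\begin{proof}
One direction is Example~\ref{ex:countable}. For the other, use~\ref{D:sep} to choose a $\Sig$ set $A$ that is not $\Pii$. The preorder in the proof of Corollary~\ref{cor:closed} is then not $\Pii$, and Theorem~\ref{thm:main} realizes it.
\end{proof}

One might instead try to characterize the order by a large collection of numerical invariants, with no requirement that the collection itself be definable. Call a real-valued function $I$ on experiments $\Theta\to X$ a \emph{definable invariant} if it is constant on Blackwell equivalence classes and the level sets of $z\mapsto I(f^z)$ are $\Del$ for every Borel family. This includes every Blackwell-monotone function that is Borel on Borel families.

\begin{corollary}
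For uncountable $\Theta$ and $X$, there are experiments $f,g\colon\Theta\to X$ with $f\succeq g$ and $g\not\succeq f$ such that $I(f)=I(g)$ for every definable invariant $I$.
\end{corollary}
\begin{proof}
Take $A_0,A_1$ as in~\ref{D:sep}. Let $R$ be the union of the diagonal with $A_0\times A_0$, $A_1\times A_1$ and $A_1\times A_0$, and realize it by Theorem~\ref{thm:main}. Choose $f=f^z$ with $z\in A_1$ and $g=f^w$ with $w\in A_0$. The $\Del$ set $\{y:I(f^y)=I(f)\}$ contains $A_1$, so it meets $A_0$. Hence $I(f)=I(g)$.
\end{proof}

Recall that a statistic is \emph{sufficient} if the conditional law of the outcome given the statistic has a version independent of $\theta$.

\begin{corollary}\label{cor:suff}
There are an experiment $h$ and a Borel family of statistics $(\tau_a)_{a\in\C}$, none of which changes any standard measure of $h$, such that $\{a:\tau_a\text{ is sufficient}\}$ is $\Sig$-complete.
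\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:closed} to a $\Sig$-complete set $A$. Let $h=f^{\C\times\Omega}$ reveal the bit everywhere, and let $\tau_a$ replace the bit by $*$ on $D_a$. If $a\in A$, then a decoder inverts $\tau_a$ almost surely, so $\tau_a$ is sufficient. If $\tau_a$ is sufficient, then $\tau_ah\succeq h$, so $D_a$ is decodable by Proposition~\ref{prop:reveal}. That proposition also gives the claim about standard measures.
\end{proof}

\section{Continuous Experiments}\label{sec:continuous}

\subsection{Comparison on the Unit Interval}

For compact metrizable $X$, the continuous experiments $[0,1]\to X$ form a Polish space $\mathcal K(X)$ under uniform weak convergence. Its elements constitute a Borel family, so Lemma~\ref{lem:upper} applies to it.

\begin{theorem}\label{thm:continuous}
For every $\Sig$ set $A\subseteq\C$, there is a continuous map $a\mapsto(f^a,g^a)$ from $\C$ to $\mathcal K([0,1])\times\mathcal K(\{0,1\})$ such that:
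\begin{enumerate}[label=(\roman*)]
\item $f^a\succeq g^a$ if and only if $a\in A$.
\item $f^a\Bayes g^a$ for every $a$.
\item For every $a$ and $\varepsilon>0$, there is a continuous kernel $c$ with $\sup_\theta\|cf^a_\theta-g^a_\theta\|\le\varepsilon$.
\end{enumerate}
In particular, the Blackwell order is a $\Sig$-complete subset of $\mathcal K([0,1])\times\mathcal K(\{0,1\})$.
\end{theorem}

Here $\|\cdot\|$ is total variation distance. The proof replaces exact decoding on $D_a$ by a sequence of error bounds, each imposed on an open set. These bounds can then be packed into one continuous experiment.

\begin{proof}
\emph{Step 1: Error bounds on open sets.}
Take $F$ and $D_a$ from Corollary~\ref{cor:closed}. Let $\kappa(a,q,x)$ be the least $k$ with $(a,q,\sigma^kx)\in F$, or $\infty$ if there is none. Since $F$ is upward closed, \eqref{eq:sandwich} implies that every sample $x$ of $(M,b)$, for $M$ infinite, satisfies
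\begin{equation}\label{eq:kappa}
\kappa(a,q,M^b)\ \le\ \kappa(a,q,x)+2\ \le\ \kappa(a,q,M^b)+2 .
\end{equation}
The set
\[
O_i=\{(a,q,M,b):\ M\in\Omega,\ \kappa(a,q,M^b)>M_{s_i}\}
\]
is open in $\C^2\times\Omega\times\{0,1\}$, because it is defined by $(a,q,\sigma^{M_{s_i}}M^b)\notin F$. Choose an open set $W_i\subseteq\C^3\times\{0,1\}$ whose points with infinite $M$ form $O_i$, and on which $|M|>s_i$. Put $\varepsilon_i=3/L_i$. For a test $d$ on $\C\times\C$, write
\[
\err_{q,M,b}(d)=\int|d(q,x)-b|\,\mu_{M,b}(dx).
\]
We claim that $a\in A$ if and only if some test $d$ satisfies
\begin{equation}\label{eq:bounds}
\err_{q,M,b}(d)\le\varepsilon_i\qquad\text{whenever }(a,q,M,b)\in W_i .
\end{equation}

Suppose that~\eqref{eq:bounds} holds. If $(q,M,b)$ lies over $D_a$, then $(a,q,M,b)\in W_i$ for every $i$, so the error is zero. Rounding $d$ gives a decoder for $D_a$, and thus $a\in A$.

Conversely, let $d_0$ decode $D_a$, and define
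\[
d(q,x)=\begin{cases}
|x|\bmod2&\text{if $x$ is finite},\\
\xi_{\kappa(a,q,x)+2}(x)&\text{if $x$ is infinite and }\kappa(a,q,x)<\infty,\\
d_0(q,x)&\text{otherwise}.
\end{cases}
\]
Let $(a,q,M,b)\in W_i$. If $M$ is finite, then the error is at most $1/L_i$ by Lemma~\ref{lem:bayes}(a) with $k$ large. If $M$ is infinite and $\kappa(a,q,M^b)=\infty$, then the error is zero. In the remaining case, \eqref{eq:kappa} shows that $d$ always agrees with one of three fixed functions $\xi_k$, each with $k>M_{s_i}$. The error is then at most $3/L_i$ by a union bound. This proves the claim.

\medskip\noindent\emph{Step 2: Compact experiments.}
Consider the compact spaces
\[
\Theta=(\N\cup\{\infty\})\times\C\times\C\times\{0,1\},\qquad X=(\C\times\C)\sqcup\Theta .
\]
Choose continuous functions $\eta_i\colon\C^3\times\{0,1\}\to[0,2^{-i-1}]$ that are positive exactly on $W_i$, and set $\eta_\infty=0$ and $\varepsilon_\infty=0$. For $\theta=(i,q,M,b)$, abbreviate $\eta=\eta_i(a,q,M,b)$ and define
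\[
f^a_\theta=\eta\,(\delta_q\otimes\mu_{M,b})+(1-\eta)\,\delta_\theta,\qquad
g^a_\theta=(1-\eta\varepsilon_i)\,\delta_b+\eta\varepsilon_i\,\delta_{1-b}.
\]
Both are jointly continuous in $(a,\theta)$.

A kernel $c\colon X\to\{0,1\}$ amounts to a test $d$ on $\C\times\C$ together with a test $u$ on $\Theta$. Here $d$ is the probability of reporting $1$, and $u(\theta)$ is the probability of reporting $1-b$ upon observing $\theta$. We have
\begin{equation}\label{eq:discrepancy}
\|cf^a_\theta-g^a_\theta\|=\bigl|\eta\,\err_{q,M,b}(d)+(1-\eta)u(\theta)-\eta\varepsilon_i\bigr| .
\end{equation}
If this vanishes identically, then $d$ satisfies~\eqref{eq:bounds}. On the other hand, for any $d$ we may choose
\[
u(\theta)=\frac{\eta}{1-\eta}\,\bigl(\varepsilon_i-\err_{q,M,b}(d)\bigr)^+\in[0,1].
\]
With this choice, \eqref{eq:discrepancy} equals $\eta\,(\err_{q,M,b}(d)-\varepsilon_i)^+$. Statement (i) now follows from Step~1.

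For (ii), take $d=d_m$ from Lemma~\ref{lem:bayes}(b), where $m$ is the marginal of the prior on $(M,b)$. The error is zero for almost all $\theta$ with $M$ infinite. It is at most $1/L_i$ when $M$ is finite and $\eta>0$. So~\eqref{eq:discrepancy} vanishes almost surely, and $d$ and $u$ are measurable in the prior.

For (iii), take $d=\xi_k$, which makes both $d$ and $u$ continuous. The compact set $\{\theta:\eta\ge\varepsilon\}$ involves only finitely many $i$. On it, $M_{s_i}$ is finite and locally constant, and hence bounded. For large $k$, Lemma~\ref{lem:bayes}(a) therefore makes~\eqref{eq:discrepancy} vanish on this set. Elsewhere it is at most $\eta<\varepsilon$.

\medskip\noindent\emph{Step 3: Passage to the interval.}
Both $\Theta$ and $X$ are compact, metrizable, zero-dimensional and perfect, so we may identify each with the middle-thirds Cantor set. Let $\iota\colon[0,1]\to\Theta$ be the continuous kernel that equals $\delta_\theta$ at $\theta\in\Theta$ and interpolates linearly across the gaps. Replace $f^a$ and $g^a$ by $f^a\iota$ and $g^a\iota$.

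The equation $cf^a=g^a$ holds before this replacement if and only if it holds afterwards, so (i) persists. For (ii), use the garbling belonging to the image of the prior under $\iota$. For (iii), the uniform bound persists by convexity, and $c$ extends continuously from $X$ to $[0,1]$. Joint continuity on a compact space makes $a\mapsto(f^a,g^a)$ continuous.
\end{proof}

\begin{remark}
By (iii), in any decision problem with bounded loss, each risk function available from $g^a$ is a uniform limit of risk functions available from $f^a$. So $f^a$ has Bayes risk at most that of $g^a$ under every prior, including every finitely additive one, whether or not a garbling exists.
\end{remark}

\subsection{A Prior-Free Criterion for Sufficiency}

Corollary~\ref{cor:suff} and Theorem~\ref{thm:continuous} might suggest that sufficiency is equally intractable for continuous experiments on compact spaces. In fact, it has an exact characterization by standard measures. The case in which $Y$ is a copy of the parameter corresponds to the existence of perfect estimators for continuous orthogonality preserving kernels, proved in~\cite{MPW}.

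\begin{theorem}\label{thm:positive}
Let $\Theta$ be $\sigma$-compact and metrizable, and let $X$ and $Y$ be Polish. For a continuous experiment $h\colon\Theta\to X\times Y$ with marginals $f$ and $g$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\hat h_m=\hat f_m$ for every prior $m$.
\item There is a kernel $c\colon X\to Y$ with $h_\theta(dx,dy)=f_\theta(dx)\,c(dy|x)$ for every $\theta$.
\end{enumerate}
In particular, (i) implies $f\succeq g$.
\end{theorem}
\begin{proof}
Under any prior, the posterior given $x$ is the conditional expectation of the posterior given $(x,y)$. Comparing second moments shows that the two have the same law if and only if they agree almost surely. Thus (i) says that $\theta$ and $y$ are conditionally independent given $x$ under every prior. This clearly follows from (ii).

Assume (i), and fix a continuous $\varphi\colon Y\to[0,1]$. We construct one Borel function that is a version of $\E_\theta[\varphi(y)\mid x]$ for all $\theta$.

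Write $\Theta$ as an increasing union of nonempty compact sets $\Theta_n$. Adjoin an independent uniform variable $u\in[0,1]$. For a bounded function $\beta$ of $(x,u)$, put
\[
\ell_\theta(\beta)=\E_\theta\bigl[(\varphi(y)-\beta)^2\bigr].
\]
Call a finite Borel partition of $X\times[0,1]$ \emph{regular} if the boundaries of its cells are null for every $\theta$. For continuous $\beta\colon X\to[0,1]$, the randomized rounding
\[
[\beta]_n(x,u)=2^{-n}\lfloor2^n\beta(x)+u\rfloor
\]
is within $2^{-n}$ of $\beta$, and its level sets form a regular partition.

We recursively construct regular partitions $\mathcal P_n$, starting from the trivial one. Given $\mathcal P_n$, let $\gamma_n^\theta=\E_\theta[\varphi(y)\mid\mathcal P_n]$ and
\[
v_n(\theta)=\ell_\theta(\gamma^\theta_n)=\E_\theta[\varphi^2]-\sum_{H\in\mathcal P_n}\frac{\E_\theta[\varphi1_H]^2}{\E_\theta[1_H]},
\]
where $0/0=0$. The function $v_n$ is continuous, by regularity and because each summand is at most its denominator. We claim that some continuous $\beta_n\colon X\to[0,1]$ satisfies
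\begin{equation}\label{eq:minimax}
\ell_\theta(\beta_n)<v_n(\theta)+2^{-n}\qquad\text{for all }\theta\in\Theta_n .
\end{equation}

To see this, consider the functions in $C(\Theta_n)$ that strictly exceed $\theta\mapsto\ell_\theta(\beta)-v_n(\theta)$ for some continuous $\beta\colon X\to[0,1]$. They form an open, convex and upward closed set. If it omits the constant $2^{-n}$, then the Hahn--Banach and Riesz Theorems give a prior $m$ on $\Theta_n$ with
\begin{equation}\label{eq:sep}
\int\bigl(\ell_\theta(\beta)-v_n(\theta)\bigr)\,m(d\theta)\ge2^{-n}
\end{equation}
for all such $\beta$. By density in $L^2$, this extends to all tests $\beta$ on $X$. But under $m$, conditional independence gives $\E[\varphi\mid x]=\E[\varphi\mid\theta,x,u]$. This test predicts $\varphi$ at least as well as $\gamma_n^\theta$ does, contradicting~\eqref{eq:sep}. The claim follows.

Fix a topological embedding $(\pi_j)_{j\in\N}\colon X\to[0,1]^\N$. Let $\mathcal P_{n+1}$ be generated by $\mathcal P_n$, by $[\beta_n]_n$, and by $[\pi_j]_n$ for $j\le n$. Rounding changes $\ell_\theta(\beta_n)$ by at most $3\cdot2^{-n}$. Since $[\beta_n]_n$ is $\mathcal P_{n+1}$-measurable, orthogonality and~\eqref{eq:minimax} give
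\[
\E_\theta\Bigl[\bigl([\beta_n]_n-\gamma^\theta_{n+1}\bigr)^2\Bigr]
=\ell_\theta([\beta_n]_n)-v_{n+1}(\theta)
\le v_n(\theta)-v_{n+1}(\theta)+4\cdot2^{-n}
\]
for $\theta\in\Theta_n$. For each fixed $\theta$, this holds for all large $n$, and the right-hand side is summable by telescoping. Hence $\beta_n-\gamma^\theta_{n+1}\to0$ almost surely.

The $\sigma$-algebra generated by all the $\mathcal P_n$ lies between those generated by $x$ and by $(x,u)$. Martingale convergence therefore gives $\gamma_n^\theta\to\E_\theta[\varphi\mid x]$ almost surely. So $\beta^\varphi=\limsup_n\beta_n$ is a version of this conditional expectation for every $\theta$.

Finally, choose a sequence $(\varphi_k)$ of such functions that separates probability measures on $Y$. The map $\nu\mapsto(\nu(\varphi_k))_k$ is a Borel injection of $PY$, so it has Borel image and Borel inverse. Let $c(\cdot|x)$ be the preimage of $(\beta^{\varphi_k}(x))_k$ when there is one, and a fixed measure otherwise. For each $\theta$, this agrees almost surely with a regular conditional distribution of $y$ given $x$, which proves (ii).
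\end{proof}

\begin{remark}
The hypothesis on $\Theta$ is optimal among Polish spaces. On $\Theta_0=\Omega\times\{0,1\}$, the experiment $h_{M,b}=\mu_{M,b}\otimes\delta_b$ is continuous. It satisfies (i) by Lemma~\ref{lem:bayes}, and violates (ii) by Proposition~\ref{prop:reveal} and Lemma~\ref{lem:locked}.

The space $\Theta_0$ is homeomorphic to $\N^\N$. By Hurewicz's Theorem~\cite[Theorem~7.10]{Kechris}, it embeds as a closed subset of every Polish space $\Theta$ that is not $\sigma$-compact. Dugundji's Extension Theorem~\cite{Dug} extends $\theta\mapsto\delta_\theta$ to a continuous kernel $\iota\colon\Theta\to\Theta_0$. For $h\iota$, the bit is still almost surely a function of $x$ under every prior, so (i) holds. Restricting to $\Theta_0$ shows that (ii) fails.
\end{remark}

\end{document}
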